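\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{\bf A One-Moment Theorem for Random Matrices\\ with Adaptively Chosen Entries}
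\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider real symmetric random matrices that are generated entry by entry, row after row. The law of each entry may be an arbitrary function of all earlier ones. We prove that the local eigenvalue statistics, averaged over the energy, are those of the GOE as soon as the entries are bounded, their conditional variances are bounded below, and their conditional means are zero or negligible. No correlation needs to decay and no second moment is prescribed. In this generality the central limit theorem fails, the density of states is random, and universality at a fixed energy is false. The proof starts from a Dyson equation whose self-energy is a function of the random matrix itself.
\end{abstract}

\noindent{\bf AMS Subject Classification (2020):} \texttt{60B20}, \texttt{15B52}, \texttt{60G42}.

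\section{Introduction}

Wigner predicted that the eigenvalue spacings of a large disordered self-adjoint matrix retain nothing of the model except its symmetry type. For independent entries this is now a theorem, see \cite{EY}, also when the variances form a general profile \cite{AEKw}. Ajanki, Erd\H os and Kr\"uger \cite{AEK} extended it to dependent entries; a translation invariant case was treated independently in \cite{Che}. They approximated the resolvent by the solution of a deterministic \emph{Matrix Dyson Equation}, assuming that correlations decay faster than any power of the distance. The required decay was later weakened \cite{EKS,EHR}, and polynomials in Wigner matrices are treated in \cite{GHW}. In all of these models the dependence is either weak at long range or explicit, and the resolvent is governed by a deterministic equation.

Classical probability has a second substitute for independence, the martingale property. It puts no limit on the range or the complexity of the dependence. For random matrices it is known to give the semicircle law when the conditional variances are asymptotically deterministic \cite{GT,GNT}. Such a condition is needed even for sums of scalars. A player who makes fair bets, but chooses the size of each bet after seeing the earlier outcomes, ends with a non-Gaussian fortune \cite{Peng}.

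We show that Wigner--Dyson statistics need no such condition, and so are more robust than the central limit theorem. Let a player fill in a symmetric matrix row by row. Before each entry he may inspect everything that exists so far, including its eigenvalues and eigenvectors, and he then chooses any bounded, centered, non-degenerate law for that entry. He may choose the diagonal freely. Our main result, Theorem~\ref{thm:main}, states that every strategy produces the local statistics of the GOE at most energies. Only the \emph{first} conditional moment is prescribed, and even this may be violated by any amount that decays faster than all powers of $\log N$. We know of no earlier result on local statistics for such ensembles.

The usual tools do not apply. A row is not independent of the complementary minor, and resampling one entry changes the law of all later ones. Moreover, the self-energy in the Dyson equation is built from the conditional variances, so it is known only when the matrix is complete. The proof has three parts.

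First, we follow the resolvents of the growing corners along the characteristics of the Dyson equation, down to the scale $(\log N)^{-C}$. These characteristics depend on the future. We handle this by a union bound over \emph{all} diagonal spectral parameters, which we can afford because they have $O(N)$ degrees of freedom while the matrix has order $N^2$. The outcome is a quantum ergodicity estimate that is uniform over diagonal observables. It says that no choice of variances can single out more than a small fraction of the eigenvectors.

Second, this uniformity reduces the effect of each late row to two smooth functions of the energy. A scalar flow then carries the local law to the microscopic scale.

Third, we replace the last $K$ rows by Gaussian vectors and show that, as $K\to\infty$, these rows alone enforce the loop equations of the GOE. A theorem of Bourgade and Huang \cite{BH} then identifies the limit.

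Several ingredients are borrowed. The deterministic theory of the Dyson equation is that of \cite{AEK}. Characteristics were used for local laws in \cite{vSW}, and two-resolvent estimates for quantum ergodicity in \cite{CES}. The route from weak quantum ergodicity to loop equations appears in \cite{GHW}. The local effect of adding a row is studied in \cite{NV,Hua}, and the exponential martingale in Section~\ref{sec:rows} comes from the standard proof of the martingale central limit theorem \cite{HH}.

The result has limits. It concerns bounded real entries that are revealed in row order. It does not contain the theorem of \cite{AEK}, whose ensembles may have conditional means of order one, and we do not claim that our bound on the conditional means is optimal. The average over the energy, however, cannot be removed (Proposition~\ref{prop:fixed}).

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:univ} deduces universality from the local law and two propositions. Sections~\ref{sec:dyson} and~\ref{sec:local} prove the local law, and Sections~\ref{sec:rows} and~\ref{sec:loop} prove the two propositions.

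\section{Main results}\label{sec:results}

\subsection{The Dyson equation}

We write $\av{d}=N^{-1}\sum_jd_j$ for a vector and $\av R=N^{-1}\tr R$ for a matrix, also when their size is less than $N$. Vectors are multiplied entrywise and are identified with diagonal matrices. Fix $\kappa\in(0,1)$. Let $a\in\R^N$ and a symmetric array $(s_{jk})$ satisfy $|a_j|\le\kappa^{-1}$ and $\kappa\le s_{jk}\le\kappa^{-2}$. With $S=(s_{jk}/N)$, consider
\begin{equation}\label{dyson}
-\frac1{m(z)}=z-a+Sm(z),\qquad \im z>0,\quad \im m_j(z)>0 .
\end{equation}
This is the Matrix Dyson Equation with bare matrix $\diag a$ and the self-energy $R\mapsto\diag\big(S(r_{kk})_k\big)$, which is flat in the sense of \cite{AEK}. We recall what we need from \cite[Propositions 2.1, 2.2, 4.2 and 4.4]{AEK}.

\begin{proposition}[Properties of the solution]\label{prop:AEK}
Equation \eqref{dyson} has a unique solution. The function $\m=\av m$ is the Stieltjes transform of a probability density $\rho$, which is H\"older continuous and supported in $[-C,C]$, with constants depending only on $\kappa$. Put $\rho(z)=\pi^{-1}\im\m(z)$. If $\rho(z)\ge\tau>0$, then $|m_j(z)|$, $1/\im m_j(z)$ and the $\ell^2$ operator norm of $(1-m(z)^2S)^{-1}$ are bounded in terms of $\kappa$ and $\tau$.
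\end{proposition}

\subsection{Random matrices with adaptively chosen entries}

Let $H=(h_{nk})$ be a real symmetric $N\times N$ random matrix with eigenvalues $\lambda_1\le\dots\le\lambda_N$. Order the positions $(n,k)$, $k\le n$, lexicographically. Let $\F_{n,k}$ be $\sigma$-algebras, increasing in this order, such that $h_{nk}$ is $\F_{n,k}$-measurable. Put $\F_n=\F_{n,n}=\F_{n+1,0}$. For $k<n$ define
\[
w_{nk}=\sqrt N\,h_{nk},\qquad b_{nk}=\E[w_{nk}\mid\F_{n,k-1}],\qquad \xi_{nk}=w_{nk}-b_{nk},\qquad s_{nk}=\E[\xi_{nk}^2\mid\F_{n,k-1}].
\]
We assume that the following conditions hold almost surely.
\begin{itemize}
\item[\bf C1] \emph{Boundedness:} $|w_{nk}|\le\kappa^{-1}$ and $|h_{nn}|\le\kappa^{-1}$.
\item[\bf C2] \emph{Non-degeneracy:} $s_{nk}\ge\kappa$.
\item[\bf C3] \emph{Fairness:} $N^{-1}\sum_{k<n}b_{nk}^2\le\delta_N^2$ for every $n$. Here $\delta_N$ is deterministic, and $\delta_N(\log N)^p\to0$ for every $p$.
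\end{itemize}

For example, let $w_{nk}=\varsigma_{nk}\epsilon_{nk}$, where the $\epsilon_{nk}$ are independent fair signs and $\varsigma_{nk}\in[1,2]$ is any function of the earlier signs. As a second example, take any sign matrix in which each entry has conditional bias at most $\delta_N$ given its predecessors. This is a Santha--Vazirani source \cite{SV}, and its entropy may fall short of the maximum by order $\delta_N^2N^2$.

Set $a_n=h_{nn}$, $s_{kn}=s_{nk}$ and $s_{nn}=\kappa$. From now on $m$, $\m$ and $\rho$ refer to \eqref{dyson} with these \emph{random} data. Let $H_n$ be the upper left $n\times n$ corner of $H$, and put
\[
G_n(z)=(H_n-z)^{-1},\qquad t_n(z)=\av{G_n(z)},\qquad U_L=\{v\in\C:|v-\ii L|\le L/2\}.
\]

\begin{theorem}[Local law]\label{thm:local}
Assume {\bf C1}--{\bf C3}. For every $\tau>0$ there is $C=C(\kappa,\tau)$ such that for all $L\ge1$
\[
\limsup_{N\to\infty}\ \E\int_{\{\rho\ge\tau\}}\min\Big\{1,\ \sup_{v\in U_L}\big|t_N(E+v/N)-\m(E)\big|\Big\}\dd E\le\frac C{\sqrt L}.
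\]
\end{theorem}

We give the space of locally finite point configurations on $\R$ the vague topology. Let $\mathrm{Sine}_1$ be the bulk limit of the GOE with intensity one. The unfolded spectrum at $E$ is $X_E=\sum_i\delta_{N\rho(E)(\lambda_i-E)}$.

\begin{theorem}[Bulk universality]\label{thm:main}
Assume {\bf C1}--{\bf C3}. Let $O$ be a bounded measurable function on configurations that is almost surely continuous at $\mathrm{Sine}_1$. Then, in probability,
\[
\sup_{I\text{ interval}}\ \Big|\int_I\big(O(X_E)-\E\,O(\mathrm{Sine}_1)\big)\,\rho(E)\dd E\Big|\longrightarrow0 .
\]
\end{theorem}

Since both theorems hold for every sequence of ensembles, they are uniform over all strategies with given $\kappa$ and $\delta_N$. The next statement does not involve the Dyson equation. We read $0/0$ as $1/2$.

\begin{corollary}[Gap ratios]\label{cor:ratio}
Assume {\bf C1}--{\bf C3}. The empirical distribution of the ratios
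\[
\theta_i=\frac{\lambda_{i+1}-\lambda_i}{\lambda_{i+1}-\lambda_{i-1}},\qquad 1<i<N,
\]
converges weakly, in probability, to the law of the same ratio at a typical point of $\mathrm{Sine}_1$.
\end{corollary}

\begin{proposition}[Failure at a fixed energy]\label{prop:fixed}
There are ensembles satisfying {\bf C1}--{\bf C3} with $\delta_N=0$ and $s_{nk}=1$, and deterministic energies $E_N\in[-1,1]$, such that $E_N$ is an eigenvalue with probability at least $1/2$.
\end{proposition}

\section{Bulk universality}\label{sec:univ}

\begin{convention}
We fix $\tau\in(0,1)$ and put $\ell=\log N$, $\eta=\ell^{-5}$ and $\B=\{E:\rho(E)\ge\tau\}$. The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend on $\kappa$, $\tau$ and other fixed parameters, but not on $K$, $L$ or $N$ unless this is stated. A quantity is \emph{negligible} if it is $O(\ell^{-p})$ for every $p$.
\end{convention}

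By H\"older continuity there is $r_0\gtrsim1$ such that $\rho(z)\ge\tau/2$ on $\D=\{z:\im z\ge0,\ \dist(z,\B)\le r_0\}$. Since $\partial_zm=(1-m^2S)^{-1}m^2$, the solution extends continuously to the real part of $\D$, and $\av{dm}$ has derivative $O(1)$ on $\D$ whenever $\|d\|_\infty\lesssim1$. For real $E\in\D$ we define real numbers $\alpha_p(E)$ and $\beta_p(E)$ by
\begin{equation}\label{alphabeta}
(Sm(E))_p=\alpha_p(E)\,\m(E)+\beta_p(E).
\end{equation}
They are bounded, have bounded derivatives, and satisfy $\alpha_p\ge\kappa$.

We now make the energy random. Partition $\R$ into intervals $J$ of length $\eta$, with centers $E_J$. Let $\omega_J\in[0,1]$ be arbitrary random variables that vanish unless $J\subset\B$, and suppose that
\begin{equation}\label{mass}
\liminf_N\ \E\sum_J\omega_J|J|>0 .
\end{equation}
Let $\Q$ be the probability measure on pairs (sample, $E$) that is proportional to $\omega_{J}\,\mathbb P\otimes\mathrm dE$, where $J\ni E$. Then $\Q$ is dominated by a constant times $\mathbb P\otimes\mathrm dE$ restricted to $E\in\B$. Given the sample and $J$, the energy is uniform on $J$. Put
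\[
\m_0=\m(E_J),\qquad f(v)=t_N(E+v/N).
\]
Holomorphic functions on the upper half plane carry the topology of locally uniform convergence. We extend them by $f(\bar v)=\overline{f(v)}$ and write $f[v,v']=(f(v)-f(v'))/(v-v')$.

Fix $K$ and let $n=N-K$. For $p>n$ abbreviate $\alpha_p=\alpha_p(E_J)$ and $\gamma_p=E_J-a_p+\beta_p(E_J)$. If $\gamma_p=0$, we replace it by $1/N$. Given the sample and $E$, let $\tilde x_p\in\R^n$ be independent centered Gaussian vectors with covariance $\alpha_p/N$ times the identity. Define
\begin{equation}\label{surrogate}
\widetilde H=H_n+\sum_{p>n}\gamma_p^{-1}\tilde x_p\tilde x_p^T,\qquad \tilde f(v)=\av{(\widetilde H-E-v/N)^{-1}} .
\end{equation}

\begin{proposition}[Replacing the last rows]\label{prop:replace}
For each fixed $K$, the laws of $(\m_0,f)$ and of $(\m_0,\tilde f)$ under $\Q$ are tight. Along any subsequence on which one of them converges, the other converges to the same limit.
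\end{proposition}

For a smooth function $F$ of finitely many values $\hat f(v_l)$, $v_l\in\C\setminus\R$, we consider the \emph{loop equation}
\begin{equation}\label{loop}
\E\Big[\big(\hat f(v)^2+\hat f'(v)+1\big)F+2\sum_l\partial_lF\ \partial_{v_l}\hat f[v,v_l]\Big]=0 .
\end{equation}
Here $\hat f(v_l)$ and $\hat f(\bar v_l)$ count as separate variables, and $\partial_l$ is the Wirtinger derivative.

\begin{proposition}[Loop equation with a cutoff]\label{prop:loop}
Let $(\m_0,f)$ be a limit point under $\Q$, and put $\hat f(v)=\big(f(v/\im\m_0)-\re\m_0\big)/\im\m_0$. Let $\chi$ be smooth and supported in a sufficiently small disc around $\ii$, and let $L$ be sufficiently large. Then \eqref{loop} holds whenever $F$ is $\chi(\hat f(\ii L))$ times a polynomial in finitely many values of $\hat f$.
\end{proposition}

We use the case $\beta=1$ of the following characterization, which is stated here for that case.

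\begin{theorem}[Bourgade--Huang \cite{BH}]\label{thm:BH}
Let $\hat f$ be a random Nevanlinna function whose representing measure is a locally finite point configuration, and whose values have finite moments of all orders. Suppose that \eqref{loop} holds for all non-real $v$ and all finite products $F=\prod_l\hat f(v_l)$. Then the configuration is $\mathrm{Sine}_1$, dilated to intensity $1/\pi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\hat f$ be as in Proposition~\ref{prop:loop}. Locally uniform convergence of Nevanlinna functions implies vague convergence of their measures. Hence the measure of $\hat f$ is a point configuration, namely the limit of $X_E$ dilated by $\pi$. By Theorem~\ref{thm:local}, $\hat f(\ii L)\to\ii$ in probability as $L\to\infty$.

Choose $0\le\chi\le1$ equal to one near $\ii$, and put $\chi_L=\chi(\hat f(\ii L))$. Fix $v$ in the upper half plane, and let $P=\hat f(v)^2+1$ and $A=1+|\hat f(v)|$. We apply \eqref{loop} to $F=\chi_L^{4k}\,\bar P\,|P|^{2k-2}$. The Nevanlinna representation shows that $\hat f'(v)$ and $\partial_{v_l}\hat f[v,v_l]$ for $v_l\in\{v,\bar v\}$ are $O(A)$. It also shows that $\partial_{v_l}\hat f[v,v_l]=O(A/L^2)$ for $v_l=\pm\ii L$ when $\hat f(\ii L)$ is in the support of $\chi$. Therefore
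\[
\E(\chi_LA)^{4k}\lesssim1+\E(\chi_LA)^{4k-1}.
\]
Both sides are finite, because $\chi_LA$ is bounded for fixed $L$. So $\E(\chi_LA)^{4k}\lesssim1$ uniformly in $L$, and by Fatou's lemma $\hat f(v)$ has all moments. We can now let $L\to\infty$ in Proposition~\ref{prop:loop} and obtain \eqref{loop} for polynomial $F$. For $\im v<0$ it follows by conjugation. By Theorem~\ref{thm:BH}, $X_E$ converges in law under $\Q$ to $\mathrm{Sine}_1$.

Put $D_J=\int_J(O(X_E)-\E\,O(\mathrm{Sine}_1))\dd E$. We have shown that $\E\sum_J\omega_JD_J\to0$ for all weights satisfying \eqref{mass}. The same is trivially true along subsequences on which the total weight tends to zero. Taking $\omega_J=\mathbf 1(J\subset\B,\ \pm D_J>0)$ gives
\[
\E\sum_{J\subset\B}|D_J|\longrightarrow0 .
\]
The oscillation of $\rho$ on each $J$ is $o(1)$, and the intervals not contained in $\B$ have total $\rho$-mass $O(\tau)+o(1)$. Letting $\tau\to0$ proves the theorem.
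\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Let $\varphi:[0,1]\to[0,1]$ be continuous, and let $\chi\ge0$ be continuous and compactly supported with $\int\chi=1$. Apply Theorem~\ref{thm:main} to
\[
O(X)=\min\Big\{M,\ \sum_{x\in X}\chi(x)\varphi(\theta(x))\Big\},
\]
where $\theta(x)$ is the ratio at $x$ and the extreme points of $X$ are omitted. Uniformly in $i$, we have $\int_\B\rho(E)\chi(N\rho(E)(\lambda_i-E))\dd E\le(1+o(1))/N$. Hence
\[
\frac1N\sum_i\varphi(\theta_i)\ge\E\,O(\mathrm{Sine}_1)-O(M\tau)-o(1)
\]
in probability. Let $\tau\to0$ and then $M\to\infty$. The resulting lower bound is the Palm expectation of $\varphi(\theta)$. The same bound for $1-\varphi$ gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Take independent fair signs $w_{nk}$, and $h_{nn}=0$ for $n<N$. Let $x=(h_{Nk})_{k<N}$ and $Q(E)=x^TG_{N-1}(E)x$. By Boole's identity, $\{E:|Q(E)|>2\}$ has Lebesgue measure $\|x\|^2\le1$. By Fubini's theorem there is $E_N\in[-1,1]$ such that, with probability at least $1/2$, $Q(E_N)$ is defined and $|Q(E_N)|\le2$. Set $h_{NN}=E_N+Q(E_N)$ on this event, and $h_{NN}=0$ otherwise. On this event $\det(H-E_N)=0$ by Schur's formula.
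\end{proof}

\section{The Dyson equation with a random self-energy}\label{sec:dyson}

For $N-\eta N\le n\le N$ let $m^{[n]}\in\C^n$ solve \eqref{dyson} with $a$ and $S$ replaced by their corners of size $n$. We denote the corner of $S$ by $S_n$. For $d\in[-1,1]^n$ and $z'\in\{z,\bar z\}$ let $T$ solve
\begin{equation}\label{Teq}
T=m^{[n]}(z)\,m^{[n]}(z')\,(d+S_nT).
\end{equation}

\begin{lemma}[Deterministic estimates]\label{lem:det}
Let $z\in\D$ with $\sigma=\im z>0$. Then $m_j^{[n]}(z)=m_j(z)+O(\eta)$ and $\|T\|_\infty\lesssim1/\sigma$. If $\av{d\,\im m^{[n]}(z)}=0$, then $|\av{dT}|\lesssim1$.
\end{lemma}

\begin{proof}
The matrix $S$ maps the normalized space $\ell^2$ boundedly into $\ell^\infty$. Hence $1-m^2S$ has a bounded inverse on $\ell^\infty$ as well. Setting the last $N-n$ columns of $S$ to zero changes $S$ by $O(\eta)$ as an operator on $\ell^\infty$. By the implicit function theorem the modified equation has a solution within $O(\eta)$ of $m$. Its imaginary part is positive, so its first $n$ components equal $m^{[n]}$ by uniqueness. The modified stability operator also has a bounded inverse, and this settles the case $z'=z$.

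Let $z'=\bar z$ and drop the index $n$. Put $F=|m|S|m|$ and $\phi=\im m/|m|$. Then $T=|m|(1-F)^{-1}|m|d$, and the imaginary part of \eqref{dyson} reads $(1-F)\phi=\sigma|m|$. For real $y$ this gives
\[
y^T(1-F)y=\frac12\sum_{j,k}F_{jk}\phi_j\phi_k\Big(\frac{y_j}{\phi_j}-\frac{y_k}{\phi_k}\Big)^2+\sigma\sum_j\frac{|m_j|}{\phi_j}\,y_j^2\ \gtrsim\ \min_{c\in\R}\|y-c\phi\|^2+\sigma\|y\|^2,
\]
because $NF_{jk}$ and $\phi_j$ are comparable to one. Thus $\|(1-F)^{-1}\|\lesssim1/\sigma$, and the bound on $\|T\|_\infty$ follows from \eqref{Teq}. If $y\perp\phi$, the same inequality gives
\[
y^T(1-F)^{-1}y=\sup_{y'}\big(2y^Ty'-y'^T(1-F)y'\big)\lesssim\|y\|^2 .
\]
We apply this to $y=|m|d$.
\end{proof}

\begin{proposition}[One and two resolvents]\label{prop:macro}
There is an event $\Omega$ of probability $1-o(1)$ on which
\[
\frac1N\sum_{j\le n}\Big(\big|G_n(z)_{jj}-m^{[n]}_j(z)\big|+\big|(G_n(z)\,d\,G_n(z'))_{jj}-T_j\big|\Big)
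\]
is negligible, uniformly in $n\ge N-\eta N$, in $z\in\D$ with $\im z\ge\eta^2$, in $z'\in\{z,\bar z\}$ and in $d\in[-1,1]^n$.
\end{proposition}

\begin{proof}
\emph{Step 1: concentration for all spectral parameters.} Let $W_n$ be $H_n$ with its diagonal set to zero. We consider sequences $Z=(Z_j)$ and $Y=(Y_j)$ of complex $2\times2$ matrices and regard them as block diagonal matrices. We call $(Z,Y)$ \emph{admissible} if
\begin{itemize}
\item $\|Y_j\|\le1$, $\|Z_j\|\le C$, and each $Z_j$ is upper triangular;
\item $\im(Z_j)_{11}\ge\eta^2$ for all $j$;
\item either $\im(Z_j)_{22}\ge\eta^2$ for all $j$, or $\im(Z_j)_{22}\le-\eta^2$ for all $j$.
\end{itemize}
Then $\G_n(Z)=(W_n\otimes1_2-Z)^{-1}$ has norm $O(\ell^C)$, and it is $O(\ell^C)$-Lipschitz in $Z$. We call row $n+1$ \emph{bad} for $(Z,Y)$ if
\[
\Big\|\frac1N\sum_{k,l\le n}\xi_{n+1,k}\,\xi_{n+1,l}\,B_{kl}-\frac1N\sum_{k\le n}s_{n+1,k}B_{kk}\Big\|>N^{-1/10}
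\]
for $B=\G_n(Z)$ or for $B=\G_n(Z)Y\G_n(Z)$. Here the $B_{kl}$ are $2\times2$ blocks.

For deterministic $(Z,Y)$, both matrices are $\F_n$-measurable. For an $\F_n$-measurable scalar matrix $B$, and omitting the row index, we have
\begin{equation}\label{mart}
\xi^TB\xi-\sum_ks_kB_{kk}=\sum_kB_{kk}(\xi_k^2-s_k)+\sum_k\xi_k\,(B^\flat\xi)_k ,
\end{equation}
where $B^\flat$ is the strictly lower triangular part of $B+B^T$. Both sums are martingales. Triangular truncation satisfies $\|B^\flat\|\lesssim\ell\|B\|$, see \cite{KP}. So the increments have predictable bounds whose squares sum to $O(N\ell^2\|B\|^2)$. By the Azuma--Hoeffding inequality, the row is bad with conditional probability at most $\exp(-N^{1/2})$.

Take a deterministic $N^{-1/10}$-net of the admissible pairs in the maximum norm, with at most $\exp(CN\ell)$ points. Let $\Omega$ be the event that no point of the net has more than $N^{3/5}$ bad rows. Then
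\[
\mathbb P(\Omega^c)\le\exp\big(CN\ell+CN^{3/5}\ell-N^{11/10}\big)=o(1).
\]
The rest of the proof is deterministic on $\Omega$.

\emph{Step 2: the characteristic.} Denote the size of the corner in the statement by $n_*$. Write $m$ for $m^{[n_*]}$, and put $\sigma=\im z$. For $0\le n\le n_*$ define
\[
M_j=\begin{pmatrix}m_j(z)&\sigma^3T_j\\0&m_j(z')\end{pmatrix},\qquad
Z_j^{(n)}=\begin{pmatrix}z-a_j&\sigma^3d_j\\0&z'-a_j\end{pmatrix}+\frac1N\sum_{n<k\le n_*}s_{jk}M_k .
\]
Equations \eqref{dyson} and \eqref{Teq} say that $Z_j^{(0)}=-M_j^{-1}$. Put
\[
\G^{(n)}=\G_n(Z^{(n)}),\qquad e_n=\frac1N\sum_{j\le n}\|\G^{(n)}_{jj}-M_j\| .
\]
The diagonal parts of $\G^{(n_*)}$ are $G_{n_*}(z)$ and $G_{n_*}(z')$, and its off-diagonal part is $\sigma^3G_{n_*}(z)\,d\,G_{n_*}(z')$. So it suffices to show that $e_{n_*}$ is negligible.

Fix $Y$ and put $\varphi_n=N^{-1}\sum_{j\le n}\tr Y_j(\G^{(n)}_{jj}-M_j)$. Let $G=\G_n(Z^{(n+1)})$ and $x=(h_{n+1,k})_{k\le n}\otimes1_2$. By Schur's formula, the last diagonal block of $\G^{(n+1)}$ is
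\[
g=-\big(Z^{(n+1)}_{n+1}+x^TGx\big)^{-1},
\]
and its upper left part is $G+Gxgx^TG$. Moreover,
\[
\G^{(n)}=G+G\diag_j\big(s_{j,n+1}M_{n+1}/N\big)G+O(\ell^C/N^2)
\]
in norm. Hence
\begin{equation}\label{incr}
N(\varphi_{n+1}-\varphi_n)=\tr Y_{n+1}(g-M_{n+1})+\tr\Big[g\,x^TGYGx-\frac{M_{n+1}}N\sum_{k\le n}s_{n+1,k}(GYG)_{kk}\Big]+O\Big(\frac{\ell^C}N\Big).
\end{equation}

Since $Z^{(n)}$ moves by $O(1/N)$ per step, we can split the values of $n$ into $O(N^{1/10})$ runs, on each of which $(Z^{(n+1)},Y)$ stays within $O(N^{-1/10})$ of one point of the net. Thus, except for $O(N^{7/10})$ values of $n$,
\begin{equation}\label{goodrow}
x^TBx=\frac1N\sum_{k\le n}s_{n+1,k}B_{kk}+O(\varepsilon)\quad\text{for }B\in\{G,GYG\},\qquad\varepsilon=\ell^C(\delta_N+N^{-1/10}).
\end{equation}
Here {\bf C3} was used to replace $\xi$ by $w$. For the exceptional $n$, the right side of \eqref{incr} is $O(\ell^C)$, so together they change $\varphi$ by $O(\varepsilon)$.

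\emph{Step 3: Gronwall's inequality.} Suppose that $n$ is not exceptional and that $e_n$ is below a small constant. Since
\[
Z_{n+1}^{(n+1)}=-M_{n+1}^{-1}-\frac1N\sum_{k\le n+1}s_{n+1,k}M_k ,
\]
equation \eqref{goodrow} gives $\|g-M_{n+1}\|\lesssim e_n+\varepsilon$.

The diagonal entries of $Z_j^{(n+1)}$ have imaginary parts of size $\gtrsim\sigma+(n_*-n)/N$, and its off-diagonal entry is $O(\sigma^2)$. Thus the off-diagonal part of $G$ has norm $O(1)$. The Ward identity for its two diagonal parts gives
\[
\frac1N\sum_k\|(GYG)_{kk}\|\lesssim\frac1N\tr GG^*\lesssim\frac1{\sigma+(n_*-n)/N}.
\]
We insert these bounds in \eqref{incr}, sum over $n$, and take the supremum over $Y$. As long as the earlier $e_k$ are small, and after increasing the exponent in $\varepsilon$, we get
\[
e_n\lesssim\varepsilon+\sum_{k<n}\frac{e_k}{N\sigma+n_*-k}.
\]
Since $e_0=0$, induction and Gronwall's inequality give $e_n\lesssim\varepsilon\sigma^{-C}$ for all $n\le n_*$. This is negligible.
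\end{proof}

\section{Local law}\label{sec:local}

Throughout this section $n\ge N-\eta N$, and $(\mu_i,u_i)$ are the eigenpairs of $H_n$. We call $i$ a \emph{bulk index} if $\dist(\mu_i,\B)\le r_0/2$. For $d\in\R^n$ put $\alpha_d(E)=\av{d\,\im m(E)}/\im\m(E)$. For $p>n$ we write
\[
x_p=(h_{pk})_{k\le n},\qquad\xi_p=(\xi_{pk})_{k\le n},\qquad d_p=(s_{pk})_{k\le n}.
\]
Note that $\alpha_{d_p}=\alpha_p+O(\eta)$.

\begin{lemma}[Uniform quantum ergodicity]\label{lem:que}
On $\Omega$ we have, for all $d$ with $\|d\|_\infty\lesssim1$ simultaneously,
\begin{equation}\label{que}
\frac1N\sum_{i\text{ bulk}}\ \sum_{k:\,|\mu_k-\mu_i|\le\eta}\big(u_i^Tdu_k-\alpha_d(\mu_i)\delta_{ik}\big)^2\lesssim\eta,
\qquad\frac1N\sum_{i\text{ bulk}}\|u_i\|_4^4\lesssim\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $z=E+\ii\eta\in\D$. Choose $c\in\R$ such that $d^\circ=d-c$ satisfies $\av{d^\circ\im m^{[n]}(z)}=0$. Then $c=\alpha_d(\mu)+O(\eta)$ for $|\mu-E|\le\eta$. By Proposition~\ref{prop:macro} and Lemma~\ref{lem:det},
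\[
\frac1N\sum_{i,k}\frac{\eta^2\,(u_i^Td^\circ u_k)^2}{|\mu_i-z|^2|\mu_k-z|^2}=\av{d^\circ\im G_n(z)\,d^\circ\im G_n(z)}\lesssim1 .
\]
Keep only the terms with $|\mu_i-E|\le\eta$ and $|\mu_k-E|\le2\eta$, and sum over $E$ in a grid of mesh $\eta$. This gives the first bound. Now keep only $k=i$ and average over $d\in\{\pm1\}^n$. The average of the $i$-th term is $\sum_j(u_i(j)^2-O(1/N))^2$, which gives the second bound.
\end{proof}

For $A\ge2$ and $1/N\le\sigma\le2\eta$ let $\Lambda_A(E,\sigma)=\{z:|z-E|\le A\sigma,\ \im z\ge\sigma/A\}$.

\begin{lemma}[Quadratic forms]\label{lem:quad}
Let $p,q>n$, fix $A$, and let the suprema below run over $z\in\Lambda_A(E,\sigma)$. Then
\begin{align}
\int_\B\sup\big|\av{d_pG_n(z)}-\alpha_p(E)t_n(z)-\beta_p(E)\big|\dd E&\lesssim\ell^{-3/2}\quad\text{on }\Omega,\label{qa}\\
\int_\B\sup\big|x_p^TG_n(z)x_q-N^{-1}\xi_p^TG_n(z)\xi_q\big|\dd E&\lesssim\delta_N\ell,\label{qb}\\
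\E\,\big|\xi_p^TB\xi_q-\delta_{pq}\tr d_pB\big|^2&\lesssim\E\tr BB^*\quad\text{for $\F_n$-measurable }B.\label{qc}
\end{align}
Consequently $\Delta(E)=\sup|x_p^TG_n(z)x_p-\alpha_p(E)t_n(z)-\beta_p(E)|$ satisfies
\begin{equation}\label{qd}
\E\,\mathbf 1_\Omega\int_\B\Delta(E)\dd E\lesssim(N\sigma)^{-1/2}+\ell^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
On $\Lambda_A(E,\sigma)$ we have $|\mu_i-z|\gtrsim|\mu_i-E|+\sigma$. The reciprocal of the right side has integral $O(\ell)$ over $E\in\B$.

Let
\[
R(z)=\av{d_pG_n(z)}-\alpha_p(E)t_n(z)=\frac1N\sum_i\frac{u_i^Td_pu_i-\alpha_p(E)}{\mu_i-z}.
\]
By Proposition~\ref{prop:macro}, Lemma~\ref{lem:det} and \eqref{alphabeta}, $R(E+\ii\eta)=\beta_p(E)+O(\eta)$. Put $\epsilon_i=|u_i^Td_pu_i-\alpha_p(\mu_i)|$ for bulk $i$, and $\epsilon_i=0$ otherwise. The numerator in $R$ is $O(\epsilon_i+|\mu_i-E|)$, so
\[
|R(z)-R(E+\ii\eta)|\lesssim\frac1N\sum_i\frac{\epsilon_i+\eta}{|\mu_i-E|+\sigma}.
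\]
By \eqref{que}, $N^{-1}\sum_i\epsilon_i\lesssim\sqrt\eta$. Since $\sqrt\eta\,\ell=\ell^{-3/2}$, this proves \eqref{qa}.

For \eqref{qb}, expand in the basis $(u_i)$, integrate over $E$, and apply the Cauchy--Schwarz inequality with {\bf C1} and {\bf C3}. Estimate \eqref{qc} follows from the orthogonality of martingale increments. For $p=q$ we use \eqref{mart}. For $p<q$ we first sum over row $q$ and then over row $p$.

Finally, apply \eqref{qc} to $B=G_n(z)/N$. Here $\tr BB^*=\im t_n(z)/(N\im z)$, and $\int\im t_n(E+\ii y)\dd E\le\pi$ for every $y>0$. The supremum of the squared modulus of a holomorphic function over $\Lambda_A$ is bounded by a constant times its average over $\Lambda_{2A}$. This gives the first term in \eqref{qd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $L$ is large. We work on $\Omega$ and fix $E\in\B$. With a constant $A$ to be chosen, put
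\[
\sigma_n=\frac{N-n+L}N,\qquad\Lambda_n=\Lambda_A(E,\sigma_n),\qquad D_n=\sup_{\Lambda_n}|t_n-\m(E)| .
\]
Let $\Delta_n$ be the quantity in \eqref{qd} for $p=n+1$ and the domain $\Lambda_{2A}(E,\sigma_n)$. At $n_0=\lceil N-\eta N\rceil$, Proposition~\ref{prop:macro} gives $D_{n_0}\lesssim\eta$. We claim that $D_n\le\tau$ implies
\begin{equation}\label{rec}
D_{n+1}\le D_n+C\Big(\frac{\Delta_n+\sigma_n}{N\sigma_n}+\frac1{(N\sigma_n)^2}\Big).
\end{equation}

Let $z\in\Lambda_{n+1}$. Then $z+\ii/(AN)\in\Lambda_n$. By Harnack's inequality, $t_n'=O(\sigma_n^{-1})$ and $t_n''=O(\sigma_n^{-2})$ within distance $A/N$ of $z$. Hence $|t_n(z)-\m(E)|\le2\tau$ for large $L$. Write $\alpha,\beta$ for $\alpha_{n+1}(E),\beta_{n+1}(E)$, and define
\[
\nu=-\frac{\alpha}{z-a_{n+1}+\beta+\alpha t_n(z)} .
\]
Since $\im\m(E)\ge\pi\tau$, we can fix $A=A(\kappa,\tau)$ such that $|\nu|\le A$ and $\im\nu\ge1/A$. Then $z+\nu/N\in\Lambda_n$.

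With $Q=x_{n+1}^TG_nx_{n+1}$, Schur's formula gives
\[
t_{n+1}(z)=t_n(z)-\frac1N\,\frac{1+Q'(z)}{z-a_{n+1}+Q(z)} .
\]
We have $Q=\alpha t_n+\beta+O(\Delta_n)$, and Cauchy's estimate gives $Q'=\alpha t_n'+O(\Delta_n/\sigma_n)$. If $\Delta_n$ is below a small constant, it follows that
\[
t_{n+1}(z)=t_n(z+\nu/N)+O\Big(\frac{\Delta_n+\sigma_n}{N\sigma_n}+\frac1{(N\sigma_n)^2}\Big).
\]
If $\Delta_n\gtrsim1$, the same formula holds because $|t_{n+1}(z)-t_n(z)|\lesssim1/(N\sigma_n)$ by interlacing. This proves \eqref{rec}.

Summing \eqref{rec} shows that
\[
\min\{1,D_N\}\lesssim\eta+\frac1L+\sum_n\frac{\Delta_n}{N\sigma_n} .
\]
By \eqref{qd}, the expectation on $\Omega$ of the integral of the right side over $\B$ is $O(L^{-1/2}+\ell^{-1/2})$. Finally, $\Lambda_N$ contains $E+U_L/N$.
\end{proof}

\section{Replacing the last rows}\label{sec:rows}

\begin{proof}[Proof of Proposition~\ref{prop:replace}]
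In this proof $n=N-K$, and constants may depend on $K$. Put $z=E+v/N$ and $f_0(v)=t_n(z)$. For $p,q>n$ define the $K\times K$ matrices
\[
\Gamma_{pq}(v)=z\delta_{pq}-h_{pq}+x_p^TG_n(z)x_q,\qquad\widetilde\Gamma_{pq}(v)=\gamma_p\delta_{pq}+\tilde x_p^TG_n(z)\tilde x_q .
\]
Schur's formula for determinants gives
\begin{equation}\label{fGamma}
f=f_0-\partial_v\log\det\Gamma,\qquad\tilde f=f_0-\partial_v\log\det\widetilde\Gamma .
\end{equation}

\emph{Step 1: truncation.} Let $y_i=N(\mu_i-E)$ and $I_E=\{i:|y_i|\le R\}$. Define $\zeta_i\in\R^K$ by $\zeta_{ip}=u_i^T\xi_p$, and put
\[
\Gamma^R(v)=\diag_p\big(\gamma_p+\alpha_pf_0(v)\big)+\sum_{i\in I_E}\frac{\zeta_i\zeta_i^T-\diag_p(\alpha_p)}{y_i-v}.
\]
Define $\widetilde\Gamma^R$ in the same way, with $\tilde\zeta_{ip}=\sqrt N\,u_i^T\tilde x_p$.

We claim that $\Gamma-\Gamma^R\to0$ in $\Q$-probability as $N\to\infty$ and then $R\to\infty$. By \eqref{qb} we may replace $x_p$ by $\xi_p/\sqrt N$. Let $G^>$ be the part of $G_n(z)$ that comes from $i\notin I_E$. By \eqref{qc}, the second moment of
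\[
N^{-1}\xi_p^TG^>\xi_q-\delta_{pq}\av{d_pG^>}
\]
is bounded by a constant times $\E\sum_{i\notin I_E}|y_i-v|^{-2}$. The integral of this sum over $E$ is $O(1/R)$, locally uniformly in $v$. By \eqref{qa} and \eqref{que},
\[
\av{d_pG^>}=\alpha_pf_0(v)+\beta_p(E)-\sum_{i\in I_E}\frac{\alpha_p}{y_i-v}+o(1)
\]
in probability. The entries $h_{pq}$ with $p\ne q$ are $O(N^{-1/2})$. This proves the claim. The same holds for $\widetilde\Gamma-\widetilde\Gamma^R$, by the variance bound alone.

Now apply the same estimates to the whole resolvent at $v=\ii L$. The variance bound is then $O(1/L)$. By interlacing $f_0(\ii L)=f(\ii L)+O(1/L)$, so Theorem~\ref{thm:local} applies to $f_0$. Hence $f_0(\ii L)\to\m_0$, and both $\Gamma(\ii L)$ and $\widetilde\Gamma(\ii L)$ approach $\diag_p(\gamma_p+\alpha_p\m_0)$, in probability as $N\to\infty$ and then $L\to\infty$. By Harnack's inequality, $f_0$ is tight, and $\Gamma$ and $\widetilde\Gamma$ are tight among Nevanlinna functions with positive definite imaginary part. The map in \eqref{fGamma} is continuous there. So $f$ and $\tilde f$ are tight, and it remains to compare $\Gamma^R$ with $\widetilde\Gamma^R$ for fixed $R$, jointly with $f_0$ and $\m_0$.

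\emph{Step 2: the overlaps are Gaussian.} The matrix $\Gamma^R$ is a continuous function of three tight groups of variables:
\begin{itemize}
\item the parameters $\mathsf p=(\m_0,(\alpha_p),(\gamma_p))$, which may depend on the whole sample but are constant on each $J$;
\item the data $\mathsf y_E=(f_0,|I_E|,(y_i)_{i\in I_E})$, which are $\F_n$-measurable for fixed $E$;
\item the overlaps $(\zeta_i)_{i\in I_E}$.
\end{itemize}
Tightness of $|I_E|$ and of the overlaps follows by integrating over $E$, since $\sum_i\|\zeta_i\|^2\lesssim N$. Given the rest, the $\tilde\zeta_{ip}$ are independent centered Gaussians with variances $\alpha_p$.

We compare characteristic functions. Fix $k$ and vectors $\vartheta_p\in\R^k$. Let $\psi(E)$ be a bounded function of $\mathsf y_E$ that vanishes unless $|I_E|=k$. Index the components of $\vartheta_p$ by $I_E$ in increasing order, and put
\[
e_p^E=\sum_{i\in I_E}\vartheta_{pi}u_i,\qquad\Theta_E=\sum_p\xi_p^Te_p^E .
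\]
Since $\mathsf p$ and $\omega_J$ are constant on $J$, it suffices to prove
\begin{equation}\label{goal}
\E\sum_{J\subset\B}\Big|\int_J\psi(E)\Big(\mathrm e^{\ii\Theta_E}-\mathrm e^{-\frac12\sum_p\alpha_p\|\vartheta_p\|^2}\Big)\dd E\Big|\longrightarrow0 .
\end{equation}
By the second bound in \eqref{que}, we may multiply $\psi(E)$ by the $\F_n$-measurable indicator that $\|u_i\|_\infty\le\eta^{1/8}$ for all $i\in I_E$.

The sum $\Theta_E$ is a martingale in the order in which the entries are revealed. Its predictable covariation with $\Theta_{E'}$ is
\[
V_{EE'}=\sum_p(e_p^E)^Td_p\,e_p^{E'},
\]
which is bounded. Let $e$ be an $\F_n$-measurable coefficient. The factor $\exp(\ii e\xi_{pj}+e^2s_{pj}/2)$ has conditional mean $1+O(|e|^3)$. Multiplying these factors shows that $\exp(\ii\Theta+V/2)$ has conditional mean $1+O(\eta^{1/8})$ given $\F_n$. This holds for $\Theta=\Theta_E$ and for $\Theta=\Theta_E-\Theta_{E'}$, with $V$ the corresponding predictable variation. Hence
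\[
\Upsilon_E=\psi(E)\big(\mathrm e^{\ii\Theta_E+V_{EE}/2}-1\big)\qquad\text{satisfies}\qquad
\big|\E\,\Upsilon_E\overline{\Upsilon_{E'}}\big|\lesssim\eta^{1/8}+\E|\psi(E)\psi(E')V_{EE'}| .
\]

Each index belongs to $I_{E'}$ for a set of energies $E'$ of measure $2R/N$, and $\sum_l(u_i^Td_pu_l)^2\lesssim1$. Therefore $\int|\psi(E)\psi(E')V_{EE'}|^2\dd E'\lesssim1/N$. It follows that
\[
\E\Big|\int_J\Upsilon_E\dd E\Big|=o(|J|)
\]
uniformly in $J$. Only $O(1/\eta)$ intervals $J$ meet the interval $[-C,C]$, which contains $\B$.

Finally, the first bound in \eqref{que} applies to the vectors $d_p$, although they depend on the last rows, because it is uniform in $d$. It shows that
\[
\int_\B|\psi(E)|\,\Big|V_{EE}-\sum_p\alpha_p\|\vartheta_p\|^2\Big|\dd E\longrightarrow0\quad\text{on }\Omega .
\]
Since $\alpha_p$ is constant on each $J$, this proves \eqref{goal}.
\end{proof}

\section{Loop equations from Gaussian rows}\label{sec:loop}

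In this section we work only with the model \eqref{surrogate}, and we drop the tildes on $f$, $x_p$, $\zeta_i$ and $\Gamma$. The symbol $\E_x$ denotes expectation over the Gaussian vectors, with the sample and $E$ fixed. Put
\[
g=-\Gamma^{-1},\qquad\m_p=-\frac1{\gamma_p+\alpha_p\m_0},\qquad\text{so that}\quad\im\m_p=\alpha_p|\m_p|^2\im\m_0 .
\]
Let $G^{(p)}$ and $G^{(pq)}$ be the resolvents at $E+v/N$ of $\widetilde H$ with the indicated terms omitted from \eqref{surrogate}. By interlacing, their normalized traces $f^{(p)}$ and $f^{(pq)}$ differ from $f$ by $O(1/\im v)$. The Woodbury identity gives, for $p\ne q$,
\begin{equation}\label{schur}
g_{pp}=\frac{-1}{\gamma_p+x_p^TG^{(p)}x_p},\qquad g_{pq}=\frac{-g_{pp}\,x_p^TG^{(pq)}x_q}{\gamma_q+x_q^TG^{(pq)}x_q},\qquad
g=-\diag_p(\gamma_p^{-1})+\sum_i\frac{\phi_i\phi_i^T}{\tilde y_i-v}.
\end{equation}
Here $E+\tilde y_i/N$ are the eigenvalues of $\widetilde H$, and the vectors $\phi_i\in\R^K$ do not depend on $E\in J$.

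For $0<\epsilon\le\tau$ let $\mathcal E$ be the event $\sup_{U_L}|f-\m_0|\le\epsilon$. By Theorem~\ref{thm:local} and Proposition~\ref{prop:replace},
\begin{equation}\label{Eprob}
\limsup_N\ \Q(\mathcal E^c)\lesssim\frac1{\epsilon\sqrt L},\qquad\text{uniformly in }K .
\end{equation}

\begin{lemma}[Moments]\label{lem:mom}
Let $L$ be large, $v\in U_L$ and $p\neq q$. Then
\begin{gather}
\E_x\,\mathbf 1\big(|f(v)-\m_0|\le\epsilon\big)\,|g_{pp}(v)-\m_p|^8\lesssim(\epsilon+L^{-1/2})^8,\label{moma}\\
2L\,\E_x\,\mathbf 1_{\mathcal E}\,(\im g_{pq}(\ii L))^2\le\alpha_p\alpha_q|\m_p\m_q|^2\im\m_0+O(\epsilon+L^{-1/2}).\label{momb}
\end{gather}
\end{lemma}

\begin{proof}
The event in \eqref{moma} implies $|f^{(p)}-\m_0|\le\epsilon+C/L$, and this condition does not involve $x_p$. Under it, $x_p^TG^{(p)}x_p-\alpha_p\m_0$ has moments of size $O(\epsilon+L^{-1/2})$.

The imaginary part of $x_p^TG^{(p)}x_p$ is $\alpha_p$ times a sum of independent squared standard Gaussians, with weights at most $2/L$ and total weight $\im f^{(p)}\ge\tau$. The Laplace transform of this sum at $u>0$ is at most $(1+4u/L)^{-\tau L/4}$. So its negative moment of order $16$ is bounded for large $L$. Now \eqref{moma} follows from
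\[
g_{pp}-\m_p=g_{pp}\,\m_p\,\big(x_p^TG^{(p)}x_p-\alpha_p\m_0\big).
\]

The same estimate holds for $-1/(\gamma_q+x_q^TG^{(pq)}x_q)-\m_q$. On $\mathcal E$ we have $\sup_{U_L}|f^{(pq)}-\m_0|\le\epsilon+C/L$, which does not involve $x_p$ or $x_q$. Under this condition $x_p^TG^{(pq)}x_q$ has moments of size $O(L^{-1/2})$. By \eqref{schur} and H\"older's inequality, we may therefore replace $g_{pq}$ in \eqref{momb} by $c\,x_p^TG^{(pq)}x_q$, where $c=\m_p\m_q$. Integrating over $x_p$ and $x_q$ gives
\[
2\,\E_{x_p,x_q}\big(\im c\,x_p^TG^{(pq)}x_q\big)^2=\alpha_p\alpha_q\Big(|c|^2\,\frac{\im f^{(pq)}(\ii L)}L-\re\big[c^2\,\partial_vf^{(pq)}(\ii L)\big]\Big).
\]
By Cauchy's estimate, the derivative is $O((\epsilon+1/L)/L)$.
\end{proof}

\begin{lemma}[Averaging over the last rows]\label{lem:avg}
Let $c_p$ be real, uniformly bounded functions of the sample and of $J$. Then
\[
\Xi(v)=\frac1K\sum_pc_p\Big(g_{pp}(v)-\m_p-\alpha_p|\m_p|^2\big(f(v)-\m_0\big)\Big)\longrightarrow0
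\]
locally uniformly, in probability, as $N\to\infty$ and then $K\to\infty$.
\end{lemma}

\begin{proof}
By linearity we may assume $c_p\ge0$. Put
\[
\bar g=\frac1K\sum_pc_pg_{pp},\qquad Q_i=\frac1K\sum_pc_p\phi_{ip}^2,\qquad\bar Q=\frac1K\sum_pc_p\alpha_p|\m_p|^2,\qquad P_i=\frac L{\tilde y_i^2+L^2}.
\]
We first show that $Q_i$ is close to $\bar Q$ for most $i$. By \eqref{schur},
\[
\sum_iQ_i^2P_i^2\le\sum_{i,k}P_iP_k\Big(\frac1K\sum_pc_p\phi_{ip}\phi_{kp}\Big)^2=\frac1{K^2}\sum_{p,q}c_pc_q\,(\im g_{pq}(\ii L))^2 .
\]
So Lemma~\ref{lem:mom} gives
\[
2L\,\E_x\mathbf 1_{\mathcal E}\sum_iQ_i^2P_i^2\le\bar Q^2\im\m_0+O(\epsilon+L^{-1/2}+L/K).
\]
Next, $2LP_i^2=(1-L\partial_L)P_i$. Therefore
\[
2L\sum_iQ_iP_i^2=(1-L\partial_L)\im\bar g(\ii L),\qquad2L\sum_iP_i^2=(1-L\partial_L)\im f(\ii L).
\]
By \eqref{moma} and Cauchy's formula, these equal $\bar Q\im\m_0$ and $\im\m_0$ on $\mathcal E$, up to errors of mean size $O(\epsilon+L^{-1/2})$. Expanding the square, we obtain
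\[
L\,\E_\Q\,\mathbf 1_{\mathcal E}\sum_i(Q_i-\bar Q)^2P_i^2\lesssim\epsilon+L^{-1/2}+L/K+\Q(\mathcal E^c).
\]

Put $D_R=\sum_{|\tilde y_i|\le R}|Q_i-\bar Q|$. On $\mathcal E$ there are $O(L)$ points in $[-L,L]$. By \eqref{Eprob} and the Cauchy--Schwarz inequality, $D_L/L\to0$ in probability when $N$, $K$ and $L$ tend to infinity in this order.

Now fix $R\le L/2$. The average of $D_R$ over shifts of $E$ by at most $L/(2N)$ is $O(RD_L/L)$, provided the shifts stay in $J$. The energy is uniform on $J$, and $|J|\gg L/N$. Hence for every $\epsilon'>0$
\[
\Q(D_R>\epsilon')\le\E_\Q\min\Big\{1,\frac{CRD_L}{L\epsilon'}\Big\}+o(1).
\]
So for each fixed $R$, $D_R\to0$ in probability as $N\to\infty$ and then $K\to\infty$.

Finally, for fixed $L$, large $R$, and $v$ in a compact set,
\[
|\Xi(v)-\Xi(\ii L)|=\Big|\sum_i\frac{(Q_i-\bar Q)(v-\ii L)}{(\tilde y_i-v)(\tilde y_i-\ii L)}\Big|\le C_L\Big(D_R+\frac{\im\bar g(\ii R)+\im f(\ii R)}R\Big).
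\]
By \eqref{Eprob} and \eqref{moma}, the last fraction tends to zero in probability as $R\to\infty$, and $\Xi(\ii L)$ does so as $L\to\infty$. Both statements are uniform in $K$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
We have
\[
\Gamma(v)=\diag_p(\gamma_p)+\sum_i\frac{\zeta_i\zeta_i^T}{y_i-v},
\]
where the $\zeta_{ip}$ are independent centered Gaussians with variances $\alpha_p$. Put $r_i(v)=g(v)\zeta_i/(y_i-v)\in\C^K$. Differentiating $g=-\Gamma^{-1}$ and \eqref{fGamma} gives
\[
\sum_ir_i(v)r_i(v')^T=g[v,v'],\qquad\frac{\partial f(v')}{\partial\zeta_{ip}}=2\,\partial_{v'}r_{ip}(v'),\qquad\sum_i\frac{\partial r_{ip}(v)}{\partial\zeta_{ip}}=g_{pp}(v)f(v)+g'_{pp}(v).
\]
For the last identity we used $f=f_0+\sum_i\zeta_i^Tg\zeta_i/(y_i-v)^2$.

The $(p,p)$ entry of $g\Gamma=-1$ reads
\[
1+\gamma_pg_{pp}+\sum_ir_{ip}\zeta_{ip}=0 .
\]
We multiply it by a function $F$ of values $f(v_l)$ and integrate by parts in each $\zeta_{ip}$. This is permitted because $g$ grows polynomially in $\zeta$, by the Woodbury identity. The result is
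\begin{equation}\label{ibp}
\E_x\Big[\big(1+(\gamma_p+\alpha_pf(v))g_{pp}(v)+\alpha_pg_{pp}'(v)\big)F+2\alpha_p\sum_l\partial_lF\ \partial_{v_l}g_{pp}[v,v_l]\Big]=0 .
\end{equation}

Since the sample is fixed in \eqref{ibp}, the points and the function $F$ may depend on $\m_0$. We take the function $F$ from the proposition, expressed in terms of $f$, and divide all points by $\im\m_0$. If the support of $\chi$ is small enough, then $|f(\ii L/\im\m_0)-\m_0|\le\tau$ on the support of $F$ and of its derivatives.

A Nevanlinna function is bounded on compact sets by a constant times its modulus at any one fixed point. Thus on this support $f$ is bounded, and by \eqref{moma} all terms in \eqref{ibp} are bounded in $L^2$, uniformly in $N$, $K$ and $p$.

We average \eqref{ibp} over $p$ and divide by $K^{-1}\sum_p\alpha_p^2|\m_p|^2$, which is comparable to one. By Lemma~\ref{lem:avg} with $c_p=\gamma_p$ and $c_p=\alpha_p$, and by the $L^2$ bound, we may replace $g_{pp}$ by
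\[
\m_p+\alpha_p|\m_p|^2(f-\m_0).
\]
The error vanishes as $N\to\infty$ and then $K\to\infty$. The constant $\m_p-\alpha_p|\m_p|^2\m_0$ is real, so the same replacement is valid in the lower half plane. A direct calculation gives
\[
1+(\gamma_p+\alpha_pf)\big(\m_p+\alpha_p|\m_p|^2(f-\m_0)\big)=\alpha_p^2|\m_p|^2\,(f-\m_0)(f-\overline{\m_0}).
\]
The averaged identity therefore becomes
\[
\E_x\Big[\big((f(v)-\m_0)(f(v)-\overline{\m_0})+f'(v)\big)F+2\sum_l\partial_lF\ \partial_{v_l}f[v,v_l]\Big]=\text{error},
\]
where the error has vanishing mean absolute value under $\Q$ in the same limit.

After division by $(\im\m_0)^2$, the expression in brackets is the one in \eqref{loop}. It is a bounded continuous function of $(\m_0,f)$. By Proposition~\ref{prop:replace}, the limit of its $\Q$-expectation as $N\to\infty$ is the left side of \eqref{loop}, whatever the value of $K$. Letting $K\to\infty$ shows that this limit is zero.
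\end{proof}

\end{document}
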